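\documentclass[a4paper,11pt,titlepage=false]{scrartcl}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\newcommand{\G}{\mathbb G}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\LB}{\mathbf L}
\newcommand{\mf}{\mathfrak}

\title{Connected Orbifolds, Global Quotients\\ and Global Homotopy Theory}
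\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every connected orbifold is the quotient of a manifold by an almost free action of a unitary group. The orbifold may be non-compact and ineffective, and its stabilizers may have unbounded order. Juran's identification of orbifold cohomology with equivariant cohomology therefore holds for all connected orbifolds. More generally, a connected proper Lie groupoid is a global quotient if and only if it has a representation with finite kernels. We also determine which disconnected orbifolds are global quotients, and we show that every torsion twist of a global quotient carries a twisted vector bundle of finite rank.
\end{abstract}

\tableofcontents

\section{Introduction}

Our aim is to remove the hypothesis of a global presentation from the comparison between orbifold cohomology and equivariant cohomology.

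Juran \cite{jur} assigns to every orbifold $\G$ a global homotopy type in the sense of Schwede \cite{sch}, so that an orthogonal spectrum $E$ defines cohomology groups $E^k(\G)$. Clough, Cnossen and Linskens \cite{ccl} later constructed global homotopy types for all separated differentiable stacks. Juran's main result computes $E^k(\G)$ when $\G$ is a \emph{global quotient}, that is, equivalent to $G\ltimes M$ for a compact Lie group $G$ acting on a manifold $M$. In this case $E^k(\G)\cong E^k_G(M)$.

Whether an orbifold is a global quotient is an old question. For effective orbifolds the frame bundle gives a presentation; this goes back to Satake \cite{sat}. Henriques and Metzler \cite{hm} treated several ineffective cases. Pardon \cite[Cor.~1.3]{par} proved that an orbifold is a global quotient if the orders of \emph{all} its stabilizers are bounded. Becerra and Lupercio \cite{bl1,bl2} recently gave another proof, with explicit ranks, under the same hypothesis. These proofs produce a vector bundle whose fibers are multiples of regular representations, and no such bundle exists if the orders are unbounded. Pardon's result is quoted in \cite[Thm.~2.28]{jur} without the bound. In that generality it is false for disconnected orbifolds, and to our knowledge it has been open for connected ones.

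We prove that \emph{every connected orbifold is a global quotient}. More precisely, let $\G$ be connected of dimension $d$, and let $m$ be the order of its generic stabilizer. There are an integer $N$, depending only on $d$ and $m$, and an almost free $U(N)$-manifold $M$ such that
\[
\G\simeq U(N)\ltimes M\qquad\text{and}\qquad E^k(\G)\cong E^k_{U(N)}(M)
\]
for all orthogonal spectra $E$. The cohomology of an arbitrary orbifold is a product of such groups (Theorem~\ref{cohomology}). For disconnected orbifolds we give a necessary and sufficient condition for being a global quotient (Proposition~\ref{classification}).

The proof leads through groupoids with stabilizers of positive dimension, and the result extends to them. Not all of these are global quotients \cite{lo}. We show that \emph{a connected proper Lie groupoid is a global quotient if and only if it has a vector bundle on whose fibers the stabilizers act with finite kernel} (Theorem~\ref{main} and Corollary~\ref{connected}). For an orbifold the zero bundle has this property. Applied to gerbes, the theorem confirms a conjecture of Tu, Xu and Laurent-Gengoux \cite[Conj.~5.7]{txl} on twisted vector bundles in the cases of compact group actions and of connected orbifolds. We do not obtain an explicit value of $N$, nor the purely cohomological criterion for stabilizers of positive dimension that is suggested in the introduction of \cite{par}.

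The argument has two parts. First, we embed every stabilizer into a compact Lie group, its \emph{hull}. Only finitely many hulls occur, and they are compatible with passing to nearby points. This yields a map, injective on stabilizers, to a compact stack whose stabilizers may have positive dimension. Second, we pass from this stack to a flag bundle and then to a root stack. There the stabilizers have compatible subgroups of finite index. After dividing them out we can apply Pardon's theorem, and it remains to descend the resulting bundle.

Several tools are borrowed. Obtaining uniform bounds from a compact universal object is an idea used in \cite{par}. Descending vector bundles along covers in order to find a quotient presentation appears in \cite{ehkv}. Root stacks are due to Cadman \cite{cad} and to Abramovich, Graber and Vistoli \cite{agv}, and our descent along them is a topological form of the passage from orbifold bundles to parabolic bundles \cite{bis}. The descent along projective bundles is the Toeplitz quantization of vector bundles, compare \cite{haw}.

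\subsection*{Organization of the paper}
Section~\ref{prelim} states the presentation theorem and constructs the compact universal objects. Section~\ref{compactsec} proves the theorem for compact stacks. In Section~\ref{hullsec} we construct hulls and deduce the general case. Section~\ref{applications} contains the consequences for orbifolds, their cohomology and their twists.

\subsection*{Conventions}
Manifolds are smooth, Hausdorff, second-countable and of constant dimension. Unless they are called real, vector bundles are complex, hermitian and of finite rank, and representations are unitary and finite-dimensional. When constructing faithful bundles we tacitly add trivial summands to make a bounded rank constant. We write $\T=U(1)$, $\mu_k\subset\T$ for the subgroup of order $k$, and $G^0$ for the identity component of $G$. The vector bundle associated to a principal bundle $P$ and a representation $R$ is $P[R]$.

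\section{Lie Groupoids and Lie Orbispaces}\label{prelim}

We state the main theorem for Lie groupoids. Its proof uses stacks that are not smooth, and these are introduced afterwards.

\subsection{Proper Lie Groupoids}

\begin{definition}[Orbifold, global quotient]
A Lie groupoid $\G$ is \emph{proper} if $(s,t)\colon\G_1\to\G_0\times\G_0$ is proper. It is an \emph{orbifold} if in addition all stabilizers $G_x$ are finite. Its \emph{dimension} is $2\dim\G_0-\dim\G_1$, and it is \emph{connected} if its orbit space $|\G|$ is. It is a \emph{global quotient} if it is essentially (that is, Morita) equivalent to $G\ltimes M$ for a compact Lie group $G$ and a $G$-manifold $M$.
\end{definition}

Let $\G$ be proper, and let $\nu_x$ be the normal space at $x$ to the orbit of $x$, a real representation of $G_x$. By the linearization theorem of Weinstein and Zung, $x$ has an invariant neighborhood over which $\G$ is equivalent to $G_x\ltimes B$ for an open ball $B\subset\nu_x$ around $0$; see \cite{cs} and \cite[Sec.~2.1]{ccl}. We call this a \emph{linear chart}. A vector bundle $V$ on $\G$ is a $\G$-equivariant vector bundle on $\G_0$. Over a small linear chart it is isomorphic to $B\times V_x$. Proper Lie groupoids have smooth invariant partitions of unity.

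\begin{definition}[Faithful, almost faithful, generic kernel]
A vector bundle $V$ is \emph{faithful} if each $G_x\to U(V_x)$ is injective, and \emph{almost faithful} if each of these maps has finite kernel. The \emph{generic kernel} $K_x$ of $V$ at $x$ is the kernel of the action of $G_x$ on $V_x\oplus\nu_x$.
\end{definition}

On an orbifold the zero bundle is almost faithful, and its generic kernel is called the \emph{generic stabilizer}.

\begin{theorem}\label{main}
For all integers $d$, $n\ge0$ and $m\ge1$ there is an integer $N=N(d,n,m)\ge1$ with the following property. Let $\G$ be a proper Lie groupoid of dimension $d$ with an almost faithful smooth vector bundle of rank $n$ whose generic kernels have order at most $m$. Then $\G$ has a faithful smooth vector bundle of rank $N$, and it is essentially equivalent to $U(N)\ltimes M$ for a $U(N)$-manifold $M$.
\end{theorem}

The last assertion is a standard consequence of the first. If $F$ is faithful, then $\G$ acts freely and properly on the unitary frame bundle $\Fr(F)$, and one takes $M=\Fr(F)/\G$; see \cite[\S5]{tre}. The proof of the first assertion is completed in Section~\ref{mainproof}. It starts with the following reduction.

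\begin{lemma}\label{normal}
Let $V$ be an almost faithful smooth vector bundle of rank $n$ on a proper Lie groupoid $\G$ of dimension $d$. The order of its generic kernel $K_x$ is locally constant on $|\G|$. There is a smooth vector bundle $V^+$ of rank $n+n^2+d$ such that each representation $V^+_x$ contains $\nu_x\otimes\C$ and has kernel $K_x$.
\end{lemma}

\begin{proof}
Take a linear chart $G\ltimes B$ at $x$ in which $V$ is given by $\rho\colon G\to U(n)$. For $u\in B$, the group $K_u$ consists of the elements of $G_u\cap\ker\rho$ that act trivially on $\nu_u=\nu_x/\mf gu$. The finite normal subgroup $\ker\rho$ commutes with $G^0$, so $G_u\cap\ker\rho$ acts trivially on $\mf gu$. Hence $K_u=K_x$.

The action of $\G$ on $\Fr(V)$ has finite stabilizers. The normal spaces to its orbits therefore form a smooth $\G$-equivariant real vector bundle of rank $d+n^2$. This bundle is also $U(n)$-equivariant, so it descends to a bundle $\tau$ on $\G$. In the chart we have $\Fr(V)=B\times U(n)$, which gives $\tau_x\cong\nu_x\oplus\mf u(n)/\mf g$. Put $V^+=V\oplus(\tau\otimes\C)$.
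\end{proof}

\subsection{Lie Orbispaces}

Stacks are taken on the site of topological spaces with open covers, as in \cite{par}. We write $|X|$ for the coarse space of a stack $X$, and again $G_x$ for its stabilizers.

\begin{definition}[Lie orbispace]
A \emph{chart} of $X$ is an open substack $[U/G]$, where $G$ is a compact Lie group and $U$ is a locally closed invariant subset of a real representation of $G$. A \emph{Lie orbispace} is a stack $X$ which is covered by charts and for which $|X|$ is Hausdorff, second-countable and of finite covering dimension. It is \emph{compact} if $|X|$ is.
\end{definition}

By the slice theorem, every point $x$ has a \emph{centered} chart $[U/G_x]$, in which $x$ is a fixed point. After shrinking $U$, a given vector bundle $E$ is isomorphic to $U\times E_x$. The space $|X|$ is locally compact and metrizable, so it has partitions of unity. Sections of vector bundles extend from closed substacks, by the Tietze theorem and averaging in charts. We also use Ostrand's theorem \cite[Thm.~3.2.4]{eng}: if $\dim|X|\le d$, then every open cover has an open refinement that is a union of $d+1$ families of pairwise disjoint sets.

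A proper Lie groupoid defines a Lie orbispace $X$, and $\dim|X|\le\max_x\dim\nu_x$. Indeed, $\nu_x/G_x$ is a finite union of manifolds of dimension at most $\dim\nu_x$, and the sum theorem of dimension theory applies.

A compact Lie orbispace whose charts have finite groups is a compact orbispace in the sense of \cite{par}. Its diagonal is proper because the charts and the coarse space are Hausdorff. We need only this case of Pardon's theorem.

\begin{theorem}[{\cite[Thm.~1.1]{par}}]\label{pardon}
A compact Lie orbispace that is covered by charts with finite groups has a faithful vector bundle.
\end{theorem}

\begin{lemma}\label{embedding}
Let $E$ and $F$ be vector bundles on a Lie orbispace $X$ with $\dim|X|\le d$. If each $E_x$ is isomorphic to a subrepresentation of $F_x$, then $E$ embeds isometrically into $F^{\oplus(d+1)}$.
\end{lemma}

\begin{proof}
Isometric embeddings $E\to F$ exist over small centered charts. By Ostrand's theorem there are such embeddings $\iota_0,\dots,\iota_d$ over $d+1$ open substacks covering $X$. Choose subordinate functions with $\sum t_j^2=1$ and take $(t_0\iota_0,\dots,t_d\iota_d)$.
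\end{proof}

The next lemma builds a global bundle out of bundles that are only locally defined.

\begin{lemma}\label{spectral}
Let $(X_i)$ be an open cover of a Lie orbispace $X$, and let $t_i\ge0$ be continuous functions on $|X|$ with locally finite supports $\supp t_i\subset|X_i|$. Let $W_i$ be a vector bundle on $X_i$, and let $a_{ij}\colon W_j\to W_i$ be bundle maps over $X_i\cap X_j$ with $a_{ij}^*=a_{ji}$. Suppose that $\frac12$ is never an eigenvalue of
\[
A_x=\bigl(t_i(x)t_j(x)a_{ij}(x)\bigr)_{i,j}\in\End\Bigl(\bigoplus_{t_i(x)>0}W_{i,x}\Bigr).
\]
Then the sums $F_x$ of the eigenspaces with eigenvalue greater than $\frac12$ form a vector bundle on $X$ of locally constant rank. It is smooth if $X$ comes from a proper Lie groupoid and all data are smooth.
\end{lemma}

\begin{proof}
Let $I$ be the set of indices $i$ with $x\in\supp t_i$. Near $x$, the bundles $W_i$ with $i\in I$ are defined and all other $t_j$ vanish. There $F$ is the image of a spectral projection on $\bigoplus_{i\in I}W_i$. This projection is a contour integral of the resolvent, so it is continuous, respectively smooth. The summands with $t_i=0$ lie in the kernel of $A$, so the local descriptions agree.
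\end{proof}

\begin{corollary}\label{smoothing}
For every continuous vector bundle $E$ on a proper Lie groupoid there is a smooth vector bundle $F$ such that $F_x\cong E_x$ as representations of $G_x$ for all $x$.
\end{corollary}

\begin{proof}
Choose a locally finite open cover $(X_i)_{i\ge1}$, continuous isometries $\iota_i$ from $E|_{X_i}$ onto smooth bundles $W_i$, and smooth subordinate functions $t_i\ge0$ with $\sum t_i^2=1$. Then $p=(t_it_j\iota_i\iota_j^*)$ is an orthogonal projection whose image is isomorphic to $E$.

A continuous section of a smooth bundle is a uniform limit of smooth ones: in small linear charts, replace it by its value at the center, and patch. So there are smooth maps $a_{ij}=a_{ji}^*$ with $\|a_{ij}-\iota_i\iota_j^*\|\le2^{-i-j-2}$. Then $\|A_x-p_x\|\le\frac14$. The segment from $p_x$ to $A_x$ thus consists of equivariant self-adjoint operators without the eigenvalue $\frac12$. Lemma~\ref{spectral} gives $F$, and $F_x\cong E_x$.
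\end{proof}

\subsection{Compact Models}

\begin{definition}[Type, atlas]
A \emph{type} $\mathcal T$ consists of an integer $n\ge0$ and a finite list $(H_i,\rho_i,R_i,W_i)_{1\le i\le r}$. Here $H_i$ is a compact Lie group, $\rho_i\colon H_i\to U(n)$ has finite kernel, and $R_i$ and $W_i$ are representations of $H_i$, with $R_i$ faithful.

A \emph{$\mathcal T$-atlas} on a Lie orbispace $X$ consists of a vector bundle $V$ of rank $n$, an open cover $X_1,\dots,X_r$, and principal $H_i$-bundles $P_i$ on $X_i$ with isometries $P_i[\C^n]\cong V|_{X_i}$. We require that $P_j[R_j]_x$ is isomorphic to a subrepresentation of $P_i[W_i]_x$ for all $x$ in $X_i\cap X_j$.
\end{definition}

For $x$ in $X_i$, the action on the fiber of $P_i$ defines a homomorphism $G_x\to H_i$ up to conjugation.

\begin{proposition}\label{model}
For every type $\mathcal T$ and every $d\ge0$ there is a compact Lie orbispace $Z=Z(\mathcal T,d)$ with the following properties.
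\begin{enumerate}
\item It is covered by charts $[U_i/H_i]$ and has an almost faithful vector bundle.
\item Every Lie orbispace $X$ with $\dim|X|\le d$ and a $\mathcal T$-atlas has a map $f\colon X\to Z$ such that, for each $x$, the kernel of $G_x\to G_{f(x)}$ equals the kernel of $G_x\to H_i$ for some $i$ with $x\in X_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $W_i'=W_i^{\oplus(d+1)}$, and let $\Delta\subset\R^r$ be the standard simplex. An object of $Z$ over a space $B$ consists of
\begin{itemize}
\item a map $t\colon B\to\Delta$, which defines open sets $B_i=\{t_i>0\}$;
\item a vector bundle $V$ of rank $n$ on $B$;
\item principal $H_i$-bundles $P_i$ on $B_i$ with isometries $\alpha_i\colon P_i[\C^n]\to V|_{B_i}$;
\item isometric embeddings $\sigma_{ij}\colon P_j[R_j]\to P_i[W_i']$ over $B_i\cap B_j$, for $i\ne j$.
\end{itemize}
No relation between these maps is imposed. Morphisms exist only between objects with the same $t$, and they are isomorphisms of $V$ and the $P_i$ that preserve all $\alpha_i$ and $\sigma_{ij}$. This is a stack. Let $Z_i$ be the open substack $\{t_i>0\}$. We show that the objects of $Z_i$ equipped with a trivialization of $P_i$ are represented by a space $U_i$, so that $Z_i=[U_i/H_i]$.

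For a subset $I\subset\{1,\dots,r\}$ containing $i$, put
\[
C_I=\Bigl(\prod_{j\in I}U(n)\times\prod_{j,l\in I,\ j\ne l}\LB(R_l,W_j')\Bigr)\Big/\Bigl(U(n)\times\prod_{j\in I\setminus\{i\}}H_j\Bigr).
\]
Here $\LB$ denotes the space of complex linear isometric embeddings, and the coordinates are the $\alpha_j$ and the $\sigma_{jl}$. The action is free, as one sees on the coordinates $\alpha_i$ and $\sigma_{ij}$. So $C_I$ is a closed $H_i$-manifold, possibly empty. A map to $C_I$ is the same as everywhere defined data $V,P_j,\alpha_j,\sigma_{jl}$ with indices in $I$, with $P_i$ trivialized. There are forgetful maps $C_J\to C_I$ for $I\subset J$.

Write $t_I=\prod_{j\in I}t_j$. An object of $Z_i(B)$ with $P_i$ trivialized now amounts to a map $t$ with $t_i>0$ and maps $c_I\colon\{t_I>0\}\to C_I$ that are compatible with the forgetful maps. Embed each $C_I$ into a real representation $A_I$ of $H_i$. Let
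\[
U_i\subset\{t\in\Delta\mid t_i>0\}\times\prod_{I\ni i}A_I
\]
be the set of points $(t,(t_Ic_I)_I)$, where the points $c_I\in C_I$ are given for $t_I>0$ and are compatible, and where $t_Ic_I$ means $0$ if $t_I=0$. Since the $C_I$ are compact, this subset is closed and bounded. For the same reason, a map to $U_i$ is continuous exactly when $t$ is continuous and each $c_I$ is continuous where it is defined. So $U_i$ is the required space, and $Z_i$ is a chart.

Points of $|Z|$ with different values of $t$ are separated by $t$. Points with the same value lie in one of the open Hausdorff subspaces $U_i/H_i$. The compact sets $\{t_i\ge1/r\}$ cover $|Z|$. Thus $Z$ is a compact Lie orbispace. The tautological bundle $V$ is given by $\rho_i$ on $Z_i$, so it is almost faithful.

Given a $\mathcal T$-atlas on $X$, choose a subordinate partition of unity $t$, and obtain the $\sigma_{ij}$ from Lemma~\ref{embedding}. These data define $f$. If $t_i(x)>0$, then $G_x\to H_i$ is the composite of $G_x\to G_{f(x)}$ and an inclusion $G_{f(x)}\subset H_i$.
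\end{proof}

\section{Compact Lie Orbispaces}\label{compactsec}

This section proves the following extension of Theorem~\ref{pardon}.

\begin{theorem}\label{compact}
A compact Lie orbispace with an almost faithful vector bundle has a faithful vector bundle.
\end{theorem}

We first show that the existence of a faithful bundle descends along projective bundles and along root stacks. Afterwards we construct a faithful bundle on a suitable root stack.

\subsection{Projective Bundles}

Let $V$ be a vector bundle of rank $n\ge1$ on a compact Lie orbispace $Z$. The bundle of lines $\PP(V)$ has charts $[U\times\PP(V_z)/G_z]$, and it is again a compact Lie orbispace.

\begin{proposition}\label{projective}
If $\PP(V)$ has a faithful vector bundle, then so does $Z$.
\end{proposition}

\begin{proof}
Let $E$ be faithful on $\PP(V)$. Its restriction to the compact $G_z$-space $\PP(V_z)$ embeds into the product bundle of a representation of $G_z$, by \cite[Prop.~2.4]{seg}. This embedding extends over the preimage of a small chart centered at $z$, and it can be made isometric. We obtain a finite open cover $(Z_i)$ of $Z$, bundles $W_i$ on $Z_i$, and isometric embeddings $\iota_i$ of $E$ into the pullback of $W_i$ over the preimage of $Z_i$. Choose subordinate functions $t_i\ge0$ with $\sum t_i^2=1$. For a line $y\subset V_z$ put
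\[
\iota(y)=(t_i(z)\iota_i(y))_i\colon E_y\longrightarrow W_z=\bigoplus_{t_i(z)>0}W_{i,z},\qquad p(y)=\iota(y)\iota(y)^*.
\]
Then $\iota(y)$ is isometric and $p(y)$ is an orthogonal projection.

For lines $y,y'\subset V_z$ spanned by unit vectors $v,v'$, put $c(y,y')=|\langle v,v'\rangle|$ and $\delta(y,y')=\|p(y)-p(y')\|\le1$. Let $h_l=\binom{l+n-1}{n-1}$ be the dimension of $\Sym^lV_z$, and let $e^l_y$ be the orthogonal projection onto the line of $v^{\otimes l}$. For the invariant probability measure on $\PP(V_z)$, Schur's lemma gives
\[
h_l\int e^l_y\,dy=1,\qquad\text{hence}\qquad h_l\int c(y,y')^{2l}\,dy'=1.
\]
We claim that
\[
\varepsilon_l=\sup_{z,y}\ h_l\int\delta(y,y')\,c(y,y')^{2l}\,dy'
\]
tends to $0$. Both $c$ and $\delta$ are continuous on the compact space $|\PP(V)\times_Z\PP(V)|$, and $\delta=0$ where $c=1$. So for $\eta>0$ there is $0<\theta<1$ with $\delta\le\eta$ wherever $c\ge\theta$. Then $\varepsilon_l\le\eta+h_l\theta^{2l}$, and the claim follows because $h_l$ grows polynomially.

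Fix $l$ with $2^{n-1}\varepsilon_l<\frac12$ and $\varepsilon_{2l}<\frac12$. Write $h=h_{2l}\le2^{n-1}h_l$ and $e_y=e_y^{2l}$, and define
\[
A_z=h\int p(y)\otimes e_y\,dy\ \in\ \End(W_z\otimes\Sym^{2l}V_z).
\]
This operator has the form considered in Lemma~\ref{spectral}, with $a_{ij}=h\int\iota_i\iota_j^*\otimes e_y\,dy$.

To estimate its spectrum, consider the isometric embedding $J$ of $W_z\otimes\Sym^{2l}V_z$ into $L^2(\PP(V_z);W_z\otimes\Sym^{2l}V_z)$ given by $(J\xi)(y)=\sqrt h\,(1\otimes e_y)\xi$. Put $\Pi=JJ^*$, and let $p$ act on $L^2$ by multiplication. Then $A_z=J^*pJ$. The commutator $[p,\Pi]$ has the integral kernel $h\,(p(y)-p(y'))\otimes e_ye_{y'}$, whose norm is the symmetric function $h\delta c^{2l}$. The Schur test gives $\|[p,\Pi]\|\le2^{n-1}\varepsilon_l$. Since
\[
A_z-A_z^2=J^*p(1-\Pi)pJ\qquad\text{and}\qquad(1-\Pi)pJ=(1-\Pi)[p,\Pi]J,
\]
we get $\|A_z-A_z^2\|\le\|[p,\Pi]\|^2<\frac14$. So $\frac12$ is not an eigenvalue, and Lemma~\ref{spectral} yields a vector bundle $F$ on $Z$.

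For a unit vector $w\in E_y$ put $\xi=\iota(y)w\otimes v^{\otimes2l}$. Then
\[
\langle A_z\xi,\xi\rangle=h\int\langle p(y')\iota(y)w,\iota(y)w\rangle\,c(y,y')^{4l}\,dy'\ \ge\ 1-\varepsilon_{2l}>\tfrac12 .
\]
So $\xi$ is not orthogonal to $F_z$, and projecting $\xi$ to $F_z$ defines an injective linear map $E_y\to F_z$. An element of $G_z$ that acts trivially on $V_z$ lies in $G_y$ and commutes with this map. If it also acts trivially on $F_z$, then it acts trivially on $E_y$ and is the identity. Thus $F\oplus V$ is faithful.
\end{proof}

\subsection{Root Stacks}

\begin{construction}[Root stack]\label{rootdef}
Let $Y$ be a compact Lie orbispace, $L$ a line bundle on $Y$ with a continuous section $s$, and $k\ge1$. An object of the \emph{$k$-th root stack} $Y'$ over a space $B$ consists of a map $B\to Y$, a line bundle $\ell$ on $B$, an isometry of $\ell^{\otimes k}$ with the pullback of $L$, and a section $z$ of $\ell$ with $z^k=s$. Let $[U/G]$ be a chart in which $L$ is given by a character $\chi$. Its preimage in $Y'$ is $[U'/G']$, where
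\[
U'=\{(u,z)\in U\times\C\mid z^k=s(u)\},\qquad G'=\{(g,\lambda)\in G\times\T\mid\lambda^k=\chi(g)\}.
\]
We have $U'/\mu_k=U$ and $G'/\mu_k=G$. So $|Y'|=|Y|$, and $Y'$ is a compact Lie orbispace. No transversality is required of $s$.
\end{construction}

\begin{proposition}\label{root}
If $Y'$ has a faithful vector bundle, then so does $Y$.
\end{proposition}

\begin{proof}
Let $E'$ be faithful on $Y'$, and let $D\subset Y'$ be the closed substack $\{z=0\}$. The group $\mu_k$ acts on the fibers of $E'|_D$ and splits this bundle into summands of weights $j=0,\dots,k-1$. Extend the endomorphism that is multiplication by $j$ on the $j$-th summand to a self-adjoint endomorphism of $E'$. Its spectral projections extend the splitting to a splitting $E'|_O=\bigoplus_jE'_j$ over an open neighborhood $O$ of $D$.

Define $E''$ by gluing $E'$ over $Y'\setminus D$ to $\bigoplus_jE_j'\otimes\ell^{-j}$ over $O$, using multiplication by $z^{-j}$ on $O\setminus D$. Then $\mu_k$ acts trivially on $E''|_D$. In a chart, pullback along $U'\to U'/\mu_k=U$ identifies $G$-vector bundles on $U$ with those $G'$-vector bundles on $U'$ for which the stabilizers in $\mu_k$ act trivially on the fibers. So $E''$ descends in each chart. Since this pullback is fully faithful, the descended bundles glue to a bundle $E$ on $Y$.

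Suppose that $g\in G_y$ acts trivially on $E_y\oplus L_y$. Then $(g,1)$ stabilizes the point of $Y'$ over $y$ and acts trivially on the fibers of $E''$ and $\ell$. It hence acts trivially on the fiber of $E'$, so $g=1$.
\end{proof}

\subsection{Sums of Line Bundles}

\begin{proposition}\label{split}
A compact Lie orbispace $Y$ with an almost faithful sum of line bundles has a faithful vector bundle.
\end{proposition}

Two lemmas precede the proof. Regard the sum as a principal $\T^n$-bundle. It gives homomorphisms $\varphi_y\colon G_y\to\T^n$, and a line bundle $L_\omega$ for each character $\omega$ of $\T^n$.

\begin{lemma}\label{sections}
There are characters $\omega_1,\dots,\omega_q$ of $\T^n$ with trivial common kernel, and sections $s_a$ of $L_{\omega_a}$, such that for all points $y$
\begin{equation}\label{isovariant}
\varphi_y(G_y)=\bigcap_{a\colon s_a(y)\ne0}\ker\omega_a .
\end{equation}
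\end{lemma}

\begin{proof}
The inclusion from left to right holds for any sections. Let $[U/G]$ be a chart in which the bundle is given by $\varphi\colon G\to\T^n$, with $U$ contained in the real representation $A$. Let $\mathcal A_\omega$ be the space of complex polynomial functions on $A$ with $f(gu)=\omega(\varphi(g))f(u)$. The algebra $\bigoplus_\omega\mathcal A_\omega$ is the algebra of $G$-invariants in the tensor product of a polynomial ring and a Laurent polynomial ring. By Hilbert's theorem it has finitely many generators $f_a\in\mathcal A_{\omega_a}$.

Let $u\in U$, and let $\omega$ be trivial on $\varphi(G_u)$. Approximate the function $gu\mapsto\omega(\varphi(g))$ on the orbit of $u$ by a polynomial, and average. This gives $f\in\mathcal A_\omega$ with $f(u)\ne0$. Some monomial of weight $\omega$ in the $f_a$ is then nonzero at $u$, so $\omega$ is a product of characters $\omega_a$ with $f_a(u)\ne0$. By Pontryagin duality, \eqref{isovariant} holds on the chart.

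Now cover $Y$ by finitely many such charts, multiply the local sections by a partition of unity, and take all of them together. Finally add the coordinate characters of $\T^n$ with their zero sections.
\end{proof}

\begin{lemma}\label{power}
Let $G$ be a group with a normal subgroup $K$ of order at most $m$ such that $G/K$ is abelian. Put $k=(m!)^2$. Then $g\mapsto g^k$ is a homomorphism from $G$ to its center, and it is trivial on $K$.
\end{lemma}

\begin{proof}
Put $e=m!$. Conjugation by $g$ permutes the at most $m$ elements of each coset of $K$, so $g^e$ is central. We have $(gh)^e=g^eh^ec$ with $c\in K$ and $c^e=1$. Raising this to the power $e$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{split}]
In a small chart centered at $x$ we have $\ker\varphi_u\subset\ker\varphi_x$. By compactness, the orders of these kernels are bounded by some $m$. Put $k=(m!)^2$. Choose $\omega_a$ and $s_a$ as in Lemma~\ref{sections}, and put $\chi=(\omega_a\varphi_y)_a\colon G_y\to\T^q$. Then $\ker\chi=\ker\varphi_y$.

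Let $Y'$ be obtained by taking $k$-th roots of all pairs $(L_{\omega_a},s_a)$, one after another, and let $\ell_1,\dots,\ell_q$ be the resulting line bundles. By Proposition~\ref{root} it suffices to find a faithful bundle on $Y'$. The stabilizer of the point over $y$ is
\[
G'_y=\{(g,\lambda)\in G_y\times\T^q\mid\lambda^k=\chi(g),\ \lambda_a=1\text{ whenever }s_a(y)\ne0\}.
\]
By Lemma~\ref{power},
\[
Q_y=\{(g^k,\chi(g))\mid g\in G_y\}
\]
is a closed central subgroup of $G'_y$, and its projection to $\T^q$ is injective with image $\chi(G_y)$. Hence $\dim Q_y=\dim G_y=\dim G_y'$, so $Q_y$ has finite index.

The key point is that these subgroups are compatible. Let $[U/G_x]$ be a centered chart in which the line bundles are given by characters, and let $[U'/G'_x]$ be its preimage in $Y'$. We claim that
\begin{equation}\label{compatible}
Q_x\cap G'_u=Q_u\qquad\text{for all }u\in U.
\end{equation}
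Clearly $Q_u$ is contained in the left side. Conversely, let $g\in G_x$ with $(g^k,\chi(g))\in G'_u$. Then $\chi_a(g)=1$ whenever $s_a(u)\ne0$. By \eqref{isovariant} there is $h\in G_u$ with $h^{-1}g\in\ker\chi$. Lemma~\ref{power} gives $g^k=h^k$, so $(g^k,\chi(g))=(h^k,\chi(h))\in Q_u$.

Cover $Y'$ by finitely many such charts, centered at $x_1,\dots,x_r$. On the $i$-th chart, the quotient map to the finite group $H_i=G'_{x_i}/Q_{x_i}$ defines a principal $H_i$-bundle $P_i$. By \eqref{compatible}, the kernel of $G'_y\to H_i$ is $Q_y$, whichever chart is used. Let $R_i$ be the regular representation of $H_i$. Then $P_i[R_i]_y$ is a sum of at least one and at most $|H_i|$ copies of the regular representation of $G'_y/Q_y$. So the $P_i$ form an atlas for the type with $n=0$ and $W_i=R_i^{\oplus c}$, where $c=\max_j|H_j|$.

Proposition~\ref{model} gives a map from $Y'$ to a compact Lie orbispace whose charts have finite groups, and its kernels on stabilizers are the $Q_y$. By Theorem~\ref{pardon} we obtain a bundle $E$ on $Y'$ such that $G'_y$ acts on $E_y$ with kernel $Q_y$. Since $Q_y\to\T^q$ is injective, $E\oplus\ell_1\oplus\dots\oplus\ell_q$ is faithful.
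\end{proof}

\begin{proof}[Proof of Theorem~\ref{compact}]
The flag bundle of an almost faithful bundle $V$ is an iterated projective bundle. The pullback of $V$ to it is an almost faithful sum of line bundles. Apply Proposition~\ref{split}, and then apply Proposition~\ref{projective} repeatedly.
\end{proof}

\section{Hulls of Stabilizer Groups}\label{hullsec}

A non-compact groupoid can have infinitely many non-isomorphic stabilizers. In this section we enlarge them so that only finitely many groups remain. The guiding example is the inclusion of all finite cyclic groups into $\T$. Throughout, we fix $n$ and $m$ and put $k=(m!)^2$.

\subsection{Closed Subgroups of Unitary Groups}

Jordan's theorem says that there is a number $J(r)$ such that every finite subgroup of $U(r)$ has a normal abelian subgroup of index at most $J(r)$. We need a variant for closed subgroups that is monotone in the subgroup. For related statements, see \cite{bw} and \cite[Sec.~IV.3]{td}.

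\begin{lemma}\label{jordan}
One can assign to each closed subgroup $\Gamma\subset U(n)$ a closed connected subgroup $C_\Gamma\subset U(n)$, compatibly with conjugation and with inclusions, such that
\begin{enumerate}
\item $[C_\Gamma,C_\Gamma]\subset\Gamma^0\subset C_\Gamma$;
\item every vector of $\C^n$ that is fixed by $\Gamma$ is fixed by $C_\Gamma$;
\item the groups $C_\Gamma\Gamma$ lie in finitely many conjugacy classes.
\end{enumerate}
\end{lemma}

\begin{proof}
The closed subgroups of $U(n)$ form a compact space in the Hausdorff metric. We claim that every closed subgroup $L$ has a neighborhood in which each $\Gamma$ satisfies
\begin{equation}\label{sandwich}
[L^0,L^0]\subset g\Gamma g^{-1}\subset L\qquad\text{for some }g\in U(n).
\end{equation}
Suppose that $\Gamma_j\to L$ is a sequence of counterexamples. By the theorem of Montgomery and Zippin \cite{mz}, \cite[Cor.~II.5.6]{bre}, we may assume $\Gamma_j\subset L$, after conjugating by elements that tend to $1$. Then $\Gamma_j'=\Gamma_j\cap L^0$ tends to $L^0$.

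In any fixed representation of $L^0$, the groups $\Gamma_j'$ and $L^0$ have the same fixed vectors for large $j$. Otherwise a limit of $\Gamma_j'$-fixed unit vectors orthogonal to the $L^0$-fixed vectors would be $L^0$-fixed. Apply this to $\End(\mf l)$, where $\mf l$ is the Lie algebra of $L$, and to the orthogonal projection onto the Lie algebra $\mf g_j$ of $\Gamma_j$. It follows that $\mf g_j$ is an ideal for large $j$.

Since \eqref{sandwich} fails, we can pass to a subsequence such that one simple ideal $\mf s\subset\mf l$ lies in no $\mf g_j$. Then $\mf s$ commutes with $\mf g_j$, so $\Gamma_j'$ has finite image in $O(\mf s)$. For $e=J(\dim\mf s)!$, any two $e$-th powers in this image commute. The same then holds in the image of $L^0$. This is impossible, because that image is compact, connected and non-abelian, and all its elements are $e$-th powers. The claim follows.

By compactness there are $L_1,\dots,L_b$ such that every $\Gamma$ satisfies \eqref{sandwich} for some $L=L_i$. Choose a representation $W$ of $U(n)$ that contains $\C^n$ and in which every $L_i$ is the stabilizer of a vector. Let $\overline\Gamma$ be the pointwise stabilizer of $W^\Gamma$, and put $C_\Gamma=\overline\Gamma{}^0$. This is compatible with conjugation and inclusions, and (2) holds. If $g\Gamma g^{-1}\subset L_i$, then $gC_\Gamma g^{-1}\subset L_i^0$, so \eqref{sandwich} gives (1). Finally, $\overline\Gamma$ is a stabilizer in $W^{\oplus\dim W}$, and a representation has finitely many orbit types. Since $C_\Gamma\Gamma$ is one of the finitely many open subgroups of $\overline\Gamma$, we get (3).
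\end{proof}

\subsection{The Hull}

\begin{construction}[Hull]
Let $G$ be a compact Lie group, and let $\rho\colon G\to U(n)$ have a kernel $K$ of order at most $m$. Put $\Gamma=\rho(G)$ and $C=C_\Gamma$. Identify the Lie algebra $\mf g$ of $G$ with that of $\Gamma$, and let $\mf c$ be the Lie algebra of $C$. Let $\mf a$ be the orthogonal complement of $\mf g$ in $\mf c$ for the trace form. Since $[\mf c,\mf c]\subset\mf g$, the subspace $\mf a$ is central in $\mf c$. In particular $\dim\mf a\le n$.

The group $G$ acts on $\mf a$ by $\Ad\rho$. Put $\widehat G=\mf a\rtimes G$. The homomorphism
\[
\widehat\rho\colon\widehat G\longrightarrow C\Gamma,\qquad(a,g)\longmapsto\exp(a)\rho(g)
\]
is surjective, and it identifies the Lie algebra of $\widehat G$ with $\mf c$. Let $\pi_G$ be its discrete kernel. If $(a,g)\in\pi_G$, then $\rho(g)=\exp(-a)$ acts trivially on $\mf a$. So the projection to $\mf a$ gives an exact sequence
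\[
1\longrightarrow K\longrightarrow\pi_G\longrightarrow\Lambda_G\longrightarrow0,\qquad\Lambda_G=\{a\in\mf a\mid\exp(a)\in\Gamma\}.
\]
Here $\Lambda_G$ is the integral lattice of the torus $T_G=C/(C\cap\Gamma)$, whose Lie algebra is $\mf c/\mf g\cong\mf a$.

By Lemma~\ref{power}, the $k$-th powers form a subgroup $\pi_G^k\subset\pi_G$. It is characteristic, hence normal in $\widehat G$. The \emph{hull} of $(G,\rho)$ is
\[
\widetilde G=\widehat G/\pi_G^k,
\]
with the induced homomorphisms $G\to\widetilde G$ and $\widetilde\rho\colon\widetilde G\to U(n)$. Their composite is $\rho$.
\end{construction}

Call two pairs $(G,\rho)$ \emph{equivalent} if they differ by an isomorphism of groups and a conjugation in $U(n)$. The construction is natural for such equivalences.

\begin{proposition}\label{hull}
\begin{enumerate}
\item The map $G\to\widetilde G$ is injective, the group $\widetilde G$ is compact, and $|\ker\widetilde\rho|\le mk^n$.
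\item The pairs $(\widetilde G,\widetilde\rho)$ lie in finitely many equivalence classes.
\item Let $P\subset G$ be the stabilizer of a vector in $\C^n$. The inclusion extends to an injective homomorphism $\widetilde P\to\widetilde G$ over $U(n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $x\in\pi_G$ and $x^k\in K$, then $x\in K$ because $\Lambda_G$ is torsion-free, and hence $x^k=1$. So $\pi_G^k\cap K=1$. Since $\pi_G\cap G=K$, the map $G\to\widetilde G$ is injective. We also obtain an exact sequence
\begin{equation}\label{kernel}
1\longrightarrow K\longrightarrow\ker\widetilde\rho\longrightarrow\Lambda_G/k\Lambda_G\longrightarrow0 .
\end{equation}
Thus $\widetilde G\to C\Gamma$ is a covering of degree at most $mk^n$.

(2) By Lemma~\ref{jordan}(3) we may fix $C\Gamma$. This compact manifold has only finitely many covering spaces of degree at most $mk^n$. On each of them, a continuous lift of the multiplication is determined by its values at one point of each component of the square. So there are only finitely many lifts.

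(3) Let $P$ be the stabilizer of $v$, so that $K\subset P$. We use subscripts to distinguish the data of $P$ and $G$. By Lemma~\ref{jordan}, $C_P\subset C_G$, and $C_P$ fixes $v$. Hence $C_P\cap\rho(G)=C_P\cap\rho(P)$, which means that $T_P\to T_G$ is injective. An injective homomorphism of tori is split injective on integral lattices. So $\Lambda_P/k\Lambda_P\to\Lambda_G/k\Lambda_G$ is injective.

The space $\mf a_P$ is an abelian subalgebra of the Lie algebra $\mf c_G$ of $\widehat G$, and it is normalized by $P$. Therefore $(a,p)\mapsto\exp_{\widehat G}(a)\,p$ is a homomorphism $\widehat P\to\widehat G$ over $U(n)$. It sends $\pi_P$ to $\pi_G$ and $\pi_P^k$ to $\pi_G^k$, so it induces $\widetilde P\to\widetilde G$. It is the identity on $K$. Since $\widehat G^0=\mf a_G\times G^0$, the $\mf a_G$-coordinate of $\exp_{\widehat G}(a)\,p$ is the class of $a$ in $\mf c_G/\mf g$. So the induced map $\Lambda_P\to\Lambda_G$ is the one considered above. By \eqref{kernel}, $\widetilde P\to\widetilde G$ is injective on the kernel of $\widetilde P\to U(n)$, and hence injective.
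\end{proof}

\subsection{The Presentation Theorem}\label{mainproof}

\begin{proof}[Proof of Theorem~\ref{main}]
Replace the given bundle by the bundle of Lemma~\ref{normal}. We again call it $V$ and its rank $n$. Now each $V_x$ contains $\nu_x\otimes\C$, and $G_x\to U(V_x)$ has a kernel of order at most $m$. In particular, the Lie orbispace $X$ of $\G$ satisfies $\dim|X|\le n$.

We first choose a type that depends only on $n$ and $m$. By Proposition~\ref{hull}(2), there is a finite list $\mathcal H$ of pairs $(H,\rho_H)$ that represents all hulls. Choose a faithful representation $R_H$ for each member. Call an injective homomorphism $\psi\colon H'\to H$ between members \emph{admissible} if $\rho_H\psi$ is conjugate to $\rho_{H'}$.

The derivative of an admissible $\psi$ is isometric for the norms pulled back from $\mf u(n)$. So the weights of $\psi^*R_H$ on a maximal torus of $H'$ lie in a finite set that is independent of $\psi$. Only finitely many irreducible representations of $(H')^0$ have all their weights in this set, and by Frobenius reciprocity the same holds for $H'$. Hence the representations $\psi^*R_H$ lie in finitely many isomorphism classes. They are all faithful.

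If $R$ is a faithful representation of a compact group, then any given representation embeds into $(\C^2\oplus R\oplus\overline R)^{\otimes c}$ for all large $c$; here $\C^2$ is trivial. We can therefore choose $c$ such that the representations $W_H=(\C^2\oplus R_H\oplus\overline{R_H})^{\otimes c}$ satisfy
\begin{equation}\label{dominate}
\psi_2^*R_{H_2}\hookrightarrow\psi_1^*W_{H_1}\qquad\text{for all admissible }\psi_1\colon H'\to H_1,\ \psi_2\colon H'\to H_2 .
\end{equation}
Let $\mathcal T$ be the type consisting of $n+1$ copies of each $(H,\rho_H,R_H,W_H)$.

Next we construct a $\mathcal T$-atlas on $X$. Let $[B/G]$ be a linear chart in which $V$ is given by $\rho\colon G\to U(n)$. After changing the basis of $\C^n$, we may identify $(\widetilde G,\widetilde\rho)$ with a member $(H,\rho_H)$ of $\mathcal H$. The inclusion $G\to H$ defines a principal $H$-bundle $P$ on the chart with $P[\C^n]\cong V$. Let a point $y$ be represented by $u\in B$. Since $B$ embeds equivariantly into $\C^n$, the group $G_y\cong G_u$ is the stabilizer in $G$ of a vector in $\C^n$. By Proposition~\ref{hull}(3), the homomorphism $G_y\to H$ defined by $P$ factors as
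\begin{equation}\label{factor}
G_y\longrightarrow\widetilde G_y\xrightarrow{\ \psi\ }H,\qquad\psi\text{ admissible}.
\end{equation}
Here $\widetilde G_y$ is the hull of the action of $G_y$ on $V_y$, identified once and for all with a member of $\mathcal H$. So the first map does not depend on the chart.

Refine the cover by these charts to $n+1$ families of pairwise disjoint open sets. Assign to each of these sets a chart containing it. Within each family, take the union of the sets that belong to the same member of $\mathcal H$. We obtain a finite open cover $(X_i)$ indexed by the entries of $\mathcal T$, and principal bundles $P_i$ with $P_i[\C^n]\cong V|_{X_i}$. By \eqref{factor} and \eqref{dominate}, this is a $\mathcal T$-atlas.

All the maps $G_y\to H_i$ are injective. So Proposition~\ref{model} gives a map $f\colon X\to Z(\mathcal T,n)$ that is injective on stabilizers. By Theorem~\ref{compact}, $Z(\mathcal T,n)$ has a faithful vector bundle. Its rank $N$ does not depend on $\G$. Its pullback along $f$ is faithful, and Corollary~\ref{smoothing} replaces it by a faithful smooth bundle of the same rank.
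\end{proof}

\section{Global Quotients and Global Homotopy Theory}\label{applications}

\subsection{Recognizing Global Quotients}

\begin{corollary}\label{connected}
A connected proper Lie groupoid is a global quotient if and only if it has an almost faithful vector bundle. In particular, every connected orbifold is a global quotient.
\end{corollary}

\begin{proof}
A faithful representation of $G$ gives a faithful bundle on $G\ltimes M$. Conversely, an almost faithful bundle may be taken smooth by Corollary~\ref{smoothing}. Its generic kernels have constant order by Lemma~\ref{normal}, so Theorem~\ref{main} applies. For an orbifold, use the zero bundle.
\end{proof}

\begin{example}
Neither connectedness nor smoothness can be dropped.
\begin{itemize}
\item The group $(\Z/2)^j$ embeds into $U(N)$ only if $j\le N$. So the disjoint union of the one-point orbifolds with these stabilizers is not a global quotient. Joining consecutive points by edges with trivial stabilizer gives a connected orbispace without a faithful vector bundle.
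\item For a prime $p$, the product of the lens space $L(p,1)$ with a circle has a class $\alpha$ of order $p$ in its third integral cohomology. Take a $\mu_p$-gerbe whose class has Bockstein $\alpha$. If the gerbe has a bundle of rank $r$ and weight $j\not\equiv0 \pmod p$, then its determinant shows that $jr\alpha=0$, so $p$ divides $r$. The disjoint union of these gerbes is therefore not a global quotient, although all its stabilizers are cyclic.
\end{itemize}
\end{example}

The next criterion covers all orbifolds. Only line bundles and generic stabilizers enter into it.

\begin{proposition}\label{classification}
An orbifold is a global quotient if and only if there is an integer $c$ with the following property. Every component has a covering of degree at most $c$ that carries a sum of at most $c$ line bundles whose generic kernels have order at most $c$.
\end{proposition}

\begin{proof}
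Assume the condition. Push the sums of line bundles forward along the coverings. This gives a bundle of rank at most $c^2$, which we make smooth and of constant rank. An element of one of its generic kernels fixes every sheet of the covering, and it lies in a generic kernel of the sum of line bundles. So the generic kernels have order at most $c$, and Theorem~\ref{main} applies.

Conversely, let $F$ be a faithful bundle of rank $r\ge1$, and put $e=J(r)!$. Let $A_x$ be the subgroup of the generic stabilizer $K_x\subset U(r)$ that is generated by the $e$-th powers. It lies in the abelian subgroup given by Jordan's theorem, and that subgroup is generated by $r$ elements. So $A_x$ is abelian and has index at most $J(r)e^r$ in $K_x$. It is normal in $G_x$ and constant in linear charts.

The orderings of the set of characters of $A_x$ that occur in $F_x$ form a covering of degree at most $r!$ of each component. On this covering, $F$ is a sum of at most $r$ isotypical bundles $F_\chi$. At most $r^r$ elements of $A_x$ act trivially on all the lines $\det F_\chi$. So the generic kernels of $\bigoplus_\chi\det F_\chi$ have order at most $J(r)e^rr^r$.
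\end{proof}

\subsection{The Cohomology of an Orbifold}

Let $\mathbf Y(\G)$ be the orthogonal space that Juran assigns to an orbifold $\G$. For an orthogonal spectrum $E$, the group $E^k(\G)$ is the group of morphisms $\Sigma_+^\infty\mathbf Y(\G)\to E[k]$ in the stable global homotopy category. We use three of his results.
\begin{itemize}
\item The functor $\mathbf Y$ sends essential equivalences to global equivalences \cite[Cor.~4.14 and proof of Prop.~5.20]{jur}.
\item Let $M$ be an almost free $G$-manifold and $V\ne0$ a faithful representation of the compact Lie group $G$. Then $\mathbf Y(G\ltimes M)$ is globally equivalent to the semifree orthogonal space $\LB_{G,V}M$, and $E^k(G\ltimes M)\cong E_G^k(M)$ \cite[Cor.~4.16, Lem.~5.22, Cor.~5.23]{jur}.
\item The functor $E^k$ sends countable disjoint unions to products \cite[Prop.~5.25]{jur}.
\end{itemize}

\begin{theorem}\label{cohomology}
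Let $\G$ be an orbifold of dimension $d$.
\begin{enumerate}
\item Suppose that the generic stabilizers have order at most $m$; such an $m$ exists whenever $\G$ is connected. Put $N=N(d,0,m)$. There is an almost free $U(N)$-manifold $M$ of dimension $d+N^2$ such that $\mathbf Y(\G)$ is globally equivalent to $\LB_{U(N),\C^N}M$, and
\[
E^k(\G)\cong E^k_{U(N)}(M)
\]
for all orthogonal spectra $E$ and all integers $k$.
\item Without any hypothesis on $\G$, there are almost free $U(N_i)$-manifolds $M_i$, one for each component, such that $E^k(\G)\cong\prod_iE^k_{U(N_i)}(M_i)$ for all $E$ and $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{main}, applied to the zero bundle, gives a zig-zag of essential equivalences between $\G$ and $U(N)\ltimes M$. Essential equivalences preserve stabilizers and dimension, so $M$ is almost free of dimension $d+N^2$. The first two results above now give (1). For (2), apply (1) to each of the countably many components and use the third result.
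\end{proof}

\subsection{Twisted Vector Bundles}

A class $\alpha\in H^3(\G;\Z)$ on a proper Lie groupoid is represented by a central $\T$-extension of an equivalent groupoid. An \emph{$\alpha$-twisted vector bundle} is a bundle on the extension on which $\T$ acts by scalar multiplication. If such a bundle of finite positive rank exists, then $\alpha$ is torsion \cite[Sec.~5]{txl}. The conjecture \cite[Conj.~5.7]{txl} concerns the converse, which for manifolds is a theorem of Serre.

\begin{corollary}\label{twisted}
Let $\G$ be a connected orbifold, or let $\G=G\ltimes M$ for any action of a compact Lie group on a manifold. Every torsion class $\alpha\in H^3(\G;\Z)$ admits a twisted vector bundle of finite positive rank. In particular, every torsion class in $H^3_G(M;\Z)$ is the Dixmier--Douady class of an equivariant bundle of matrix algebras.
\end{corollary}

\begin{proof}
In both cases $\G$ has a faithful bundle $V$, by Corollary~\ref{connected} in the first. Let $k\alpha=0$ with $k\ge1$. Then $\alpha$ is the Bockstein of the class of a $\mu_k$-gerbe. This gerbe is presented by a central $\mu_k$-extension $\G'$ of a groupoid equivalent to $\G$, compare \cite{bx}. The groupoid $\G'$ is proper, and $\alpha$-twisted bundles are the bundles on $\G'$ on which $\mu_k$ acts with weight $1$.

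The pullback of $V$ to $\G'$ has kernel $\mu_k$ at every point. By Theorem~\ref{main}, $\G'$ has a faithful bundle $F$. The weights of $\mu_k$ on each $F_x$ generate $\Z/k$, so $1$ is a sum of at most $k$ of them. Hence the summand of weight $1$ in $(\C\oplus F)^{\otimes k}$ is nowhere zero. Its rank is bounded, so taking suitable multiples on the components makes the rank constant. The endomorphisms of this twisted bundle form the required bundle of matrix algebras.
\end{proof}

\begin{example}
Corollary~\ref{twisted} does not extend to all proper Lie groupoids with compact orbit space. We adapt an example of L\"uck and Oliver \cite[Sec.~5]{lo}. Let $\Gamma=\T^2\rtimes\Z$, where the generator acts by $\left(\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right)$, and let $\Gamma$ act on $\R$ through the translation action of $\Z$. The weights of $\T^2$ on a vector bundle on $\Gamma\ltimes\R$ form a finite set that is invariant under this hyperbolic matrix, so they are all zero. The matrix is congruent to the identity modulo $2$, so a subgroup $\mu_2\subset\T^2$ is central in $\Gamma$. Thus $\Gamma\ltimes\R$ is a central $\mu_2$-extension of the proper groupoid $(\Gamma/\mu_2)\ltimes\R$, whose orbit space is a circle. The resulting torsion class has no nonzero twisted vector bundle.
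\end{example}

\end{document}
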